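\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,leftmargin=10mm}
\newcommand\R{\mathbb R}
\newcommand\K{\mathcal K}
\newcommand\T{\mathcal T}
\newcommand\Id{\mathrm{Id}}
\newcommand\dd{\,\mathrm d}
\newcommand\ep{\varepsilon}
\newcommand\wto{\rightharpoonup}
\newcommand\pr[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large\bf Selection--mutation equations without a principal eigenfunction: convergence, selection of the condensate, and applications}
\end{center}
\begin{center}
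Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract.} We study the long-time behavior of Kimura's continuum-of-alleles model with a general continuous mutation kernel. Our main concern is the regime in which there is no principal eigenfunction and every equilibrium has a singular part, the condensate. For every initial distribution, the mean fitness converges and the solution approaches the set of equilibria. If there is a single fitness peak, the solution converges. For several peaks, we compute the selected condensate from the space--time integral of a linear solution. We also give a necessary and sufficient condition for convergence to limits that depend on the initial datum. If the net fitness is real analytic with interior peaks, every solution with a continuous initial density converges, and the condensate forms as a Gamma-shaped wave. In each dimension $n\ge3$ there is a $C^\infty$ fitness function for which none of these solutions converges.
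\end{quote}

\section{Introduction}

A basic problem of population genetics is to decide whether selection and mutation drive a population to a balance, and whether that balance depends on the initial state. With finitely many alleles and irreducible mutation, the Perron--Frobenius theorem settles both points. The allele frequencies are the normalized solution of a cooperative linear system, so they converge exponentially fast to its principal eigenvector.

For a continuum of alleles, a principal eigenfunction may fail to exist. Let $\Omega\subset\R^n$ be a domain, bounded or not, with $|\partial\Omega|=0$, and put $X=\overline\Omega$. In Kimura's model \cite{Kim}, the distribution of types is a probability measure $p(t)$ on $X$ satisfying
\begin{equation}\label{1.1}
\partial_tp=\int_XJ(x,y)\,p(t,\mathrm dy)-d(x)p+\big(m(x)-\bar m(t)\big)p,\qquad p(0)=p_0 .
\end{equation}
Here $m$ is the fitness and $\bar m(t)=\int_Xm\dd p(t)$ is its mean. The kernel $J(x,y)$ is the rate of mutation from $y$ to $x$, and $d(y)=\int_XJ(x,y)\dd x$. The following hypotheses are in force throughout.
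\begin{enumerate}[leftmargin=12mm]
\item[\bf(J)] The kernel $J\ge0$ is bounded and uniformly continuous on $X\times X$, $J(x,x)>0$ for all $x$, and $d$ is bounded and continuous.
\item[\bf(M)] The function $m$ is continuous, and $\{m\ge c\}$ is compact for every $c\in\R$.
\end{enumerate}
No symmetry is assumed. For bounded $\Omega$, condition {\bf(M)} is just continuity.

Let $\mathcal M$ be the space of finite signed measures on $X$, with the total variation norm $\|\cdot\|$. Integrable functions are regarded as measures, and $\pr\varphi\nu=\int\varphi\dd\nu$. We write $\wto$ for narrow convergence, that is, convergence against bounded continuous functions. Convergence of measures is narrow unless a norm is indicated. Define the net fitness $a$, the set $Z$ of its peaks, and a compact neighborhood $U$ of $Z$ by
\[
a=m-d,\quad a^*=\max_Xa,\quad b=a^*-a,\quad Z=\{b=0\},\quad U=\{b\le1\}.
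\]
For $\nu\in\mathcal M$, set
\[
\K\nu(x)=\int_XJ(x,y)\,\nu(\mathrm dy),\qquad \T_\lambda\nu=\frac{\K\nu}{\lambda+b},\qquad \T=\T_0 .
\]
We call $\lambda\ge0$ \emph{admissible} if $\lambda>0$ or $1/b\in L^1(U)$. Then $\T_\lambda$ is bounded on $\mathcal M$, and $r(\lambda)$ denotes its spectral radius. Put $r_0=r(0)$ if $0$ is admissible and $r_0=\infty$ otherwise, and let
\[
\lambda_*=\inf\{\lambda>0:r(\lambda)<1\}.
\]
When $r_0<1$, we associate with each nonzero $\nu\ge0$ in $\mathcal M$ the probability measure
\[
\Pi[\nu]=\frac{(\Id-\T)^{-1}\nu}{\|(\Id-\T)^{-1}\nu\|}.
\]

The case $r_0>1$ is well understood. B\"urger \cite{Bur} used operators of the form $\T_\lambda$ to obtain a globally attracting equilibrium density; see \cite{Cov10,AGK} for later criteria and rates. B\"urger and Bomze \cite{BB} described the stationary distributions, which may charge $Z$. Singular equilibria were studied further in \cite{Cov13,GHMR}, and Vo and Xin \cite{VX} recently described the eigenmeasures of periodic nonlocal systems. Such equilibria occur in standard models: Waxman and Peck \cite{WP} found an atom at the optimum when mutations affect three or more traits.

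Much less is known about the dynamics when $r_0\le1$. For house-of-cards mutation, where $J(x,y)$ does not depend on $y$, the problem reduces to a scalar renewal equation. In this setting Kingman \cite{Kin} proved convergence in discrete time, and Cloez and Gabriel \cite{CG} obtained concentration results in continuous time. Dereich and M\"orters \cite{DM} showed that Kingman's condensate forms as a Gamma-shaped wave, and conjectured that this shape is universal. Sufficient conditions for it in other equations are given in \cite{BDM}. For general kernels, Bonnefon, Coville and Legendre \cite{BCL} proved convergence when the equilibrium has a bounded density. They studied the singular case numerically, and their simulations suggest that the limit depends on the initial datum. To our knowledge, the following questions have remained open for general kernels.
\begin{enumerate}[label=(\arabic*)]
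\item Do the solutions of \eqref{1.1} approach equilibrium when $r_0\le1$?
\item If there are many equilibria, does each solution converge, and to which one?
\end{enumerate}

The answer to Question (1) is yes, with no further hypothesis.

\begin{theo}[Approach to equilibrium]\label{th1}
Let $p_0$ be any probability measure on $X$.
\begin{enumerate}
\item As $t\to\infty$, we have $\bar m(t)\to a^*+\lambda_*$ and $\|\partial_tp(t)\|\to0$. Every sequence $t_j\to\infty$ has a subsequence along which $p(t_j)$ converges to an equilibrium.
\item If $r_0\ge1$, there is exactly one equilibrium $\pi$. It has a density, and $\|p(t)-\pi\|\to0$.
\item If $r_0<1$, the equilibria are the measures $\Pi[\sigma]$, where $\sigma$ is a probability measure on $Z$. If moreover $Z=\{x_0\}$, then $p(t)\wto\Pi[\delta_{x_0}]$, and the convergence holds in total variation outside every neighborhood of $x_0$.
\end{enumerate}
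\end{theo}

The new part of Theorem \ref{th1} is the dynamics for $r_0\le1$. When $r_0<1$, the set $Z$ has measure zero, and the singular part of $\Pi[\sigma]$ is a positive multiple of $\sigma$. We call it the \emph{condensate}.

Our answer to Question (2) rests on an idea of Wang and Zhang \cite[Lemma 6.1]{WZ}. For a nonlocal operator on an interval, they consider the compact integral operator with kernel $J/b$. If its spectral radius is below one, the linear flow is integrable over space and time, even when it does not decay exponentially. They use this integral to bound the displacement of a free boundary. We show that the same integral determines the condensate.

Call an initial datum \emph{regular} if $p_0=f_0+\nu_0\ne0$, where $0\le f_0\in C_c(X)$ and $\nu_0\ge0$ is a finite measure that vanishes near $Z$. Continuous densities are regular, and so are Dirac masses outside $Z$. For $r_0<1$, set
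\begin{equation}\label{1.2}
V=(\Id-\T)^{-1}\Big[\frac{p_0}b\Big],\qquad w=f_0+\K V .
\end{equation}
The measure $V$ is the time integral of the solution of $v'=\K v-bv$, $v(0)=p_0$. Thus $w$ is the initial density plus the total supply of mutants. Near $Z$ it does not depend on the splitting of $p_0$. We also need the Gibbs measures
\[
\gamma_t=\frac{\mathbf 1_U\,e^{-tb}}{h(t)},\qquad h(t)=\int_Ue^{-tb(x)}\dd x,
\]
and the condition
\begin{equation}\tag{S}\label{S}
\lim_{A\to\infty}\limsup_{t\to\infty}\frac1{h(t)}\int_A^{t-A}h(s)h(t-s)\dd s=0 .
\end{equation}
This is the subexponential density condition of scalar renewal theory \cite{CNW,AFK}. Lemma \ref{lem5.1} gives simple sufficient conditions for it.

\begin{theo}[Selection of the condensate]\label{th2}
Let $r_0<1$, and consider the solutions of \eqref{1.1} with regular initial data.
\begin{enumerate}
\item Every solution satisfies $\liminf_{t\to\infty}\|p(t)-\Pi[w\gamma_t]\|=0$. If \eqref{S} holds, then
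\begin{equation}\label{1.3}
\lim_{t\to\infty}\|p(t)-\Pi[w\gamma_t]\|=0 .
\end{equation}
\item The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every solution converges, and the limits are not all equal;
\item \eqref{S} holds, and $\gamma_t$ converges to a measure $\gamma$ that is not a Dirac mass.
\end{enumerate}
In this case $p(t)\wto\Pi[w\gamma]$, and the set of all limits is $\{\Pi[g\gamma]:g\in C(Z),\ g>0\}$.
\item If $\gamma_t\wto\delta_{x_0}$, then every solution converges to $\Pi[\delta_{x_0}]$, whether or not \eqref{S} holds. If all solutions have a common limit, its condensate is a single atom.
\end{enumerate}
\end{theo}

Under \eqref{S}, therefore, a solution converges if and only if $\gamma_t$ does. If \eqref{S} fails and $\gamma_t$ has no limit, the theorem leaves two possibilities, which we do not separate: some solution oscillates, or all solutions converge to one equilibrium with a single atom.

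Limit weights and oscillations among several peaks have been studied for equations without mutation, which can be integrated explicitly \cite{LP,BDG}. Dependence on the starting state is also known for Yaglom limits of some countable Markov chains \cite{FM}. Theorem \ref{th2} shows that irreducible mutation does not remove these effects, even on a compact trait space.

\begin{coro}[Analytic fitness]\label{cor1}
Suppose that $Z\subset\Omega$ and that $a$ is real analytic near $Z$. Then every solution with a regular initial datum converges to an equilibrium $\pi$. If $r_0<1$, there is a rational number $\alpha>1$, depending only on $a$, such that for every $y>0$,
\begin{equation}\label{1.4}
\lim_{t\to\infty}t\big(a^*-\bar m(t)\big)=\alpha,\qquad
\lim_{t\to\infty}p\big(t,\{b\le y/t\}\big)=\frac{\pi(Z)}{\Gamma(\alpha)}\int_0^ys^{\alpha-1}e^{-s}\dd s .
\end{equation}
\end{coro}

The second limit confirms, for this model, the Gamma shape predicted in \cite{DM}. Example \ref{ex1} shows that analyticity cannot be weakened to $C^\infty$ smoothness when $n\ge3$. Example \ref{ex2} shows that convergence of $\gamma_t$ alone does not imply convergence of the solutions.

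Section \ref{sec2} treats the equilibria and the linear equation. Section \ref{sec3} proves a ratio limit theorem and deduces Theorem \ref{th1}. Section \ref{sec4} proves Theorem \ref{th2}. Section \ref{sec5} contains the proof of Corollary \ref{cor1} and the counterexamples, and Section \ref{sec6} gives two applications.

\section{Equilibria and the linear equation}\label{sec2}

Let $D=\sup d$. By {\bf(J)},
\begin{equation}\label{2.1}
\|\K\nu\|_\infty\le\|J\|_\infty\|\nu\|,\qquad \|\K\nu\|\le D\|\nu\|,
\end{equation}
and the functions $\K\nu$ with $\|\nu\|\le1$ are equicontinuous. By {\bf(M)}, the sets $\{b\le L\}$ are compact. We use the following positivity property several times.
\begin{enumerate}[leftmargin=12mm]
\item[\bf(P)] If $0\ne\nu\ge0$ and the measure $\K\nu$ is absolutely continuous with respect to $\nu$, then $\supp\nu=X$ and $\K\nu>0$ on $X$.
\end{enumerate}
Indeed, $J(x,x)>0$ gives $\supp\nu\subset\{\K\nu>0\}$. The hypothesis gives the reverse inclusion, since nonempty relatively open subsets of $X$ have positive measure. So $\supp\nu$ is open and closed in the connected set $X$.

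\subsection{The equilibria}

The results of this subsection are known in closely related settings \cite{Bur,BB,Cov13,VX,WZ}. We include proofs under our hypotheses.

\begin{lem}\label{lem2.1}
Let $\lambda$ be admissible.
\begin{enumerate}
\item The operator $\T_\lambda:\mathcal M\to L^1(X)$ is compact. If $0\le\nu_j\wto\nu$, then $\|\T_\lambda\nu_j-\T_\lambda\nu\|\to0$.
\item There are a nonzero $\psi_\lambda\ge0$ in $L^1(X)$ and a bounded continuous $\phi_\lambda>0$ such that $\T_\lambda\psi_\lambda=r(\lambda)\psi_\lambda$ and $\pr{\phi_\lambda}{\T_\lambda\nu}=r(\lambda)\pr{\phi_\lambda}\nu$ for all $\nu\in\mathcal M$.
\item The function $r$ is positive, continuous and strictly decreasing on the admissible set. It tends to $0$ as $\lambda\to\infty$ and to $r_0$ as $\lambda\searrow0$.
\end{enumerate}
In particular, $\lambda_*=0$ if $r_0\le1$, while $\lambda_*>0$ and $r(\lambda_*)=1$ if $r_0>1$.
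\end{lem}

\begin{proof}
(i) The variation of $\T_\lambda\nu$ on $\{b>L\}$ is at most $D\|\nu\|/L$. On the compact set $\{b\le L\}$ the function $1/(\lambda+b)$ is integrable. The two claims now follow from the Arzel\`a--Ascoli theorem and dominated convergence.

(ii) If $J\ge\kappa>0$ on $E\times E$, then $(\T_\lambda\nu)(E)\ge\kappa\nu(E)\int_E(\lambda+b)^{-1}\dd x$ for $\nu\ge0$. Iteration gives
\begin{equation}\label{2.2}
r(\lambda)\ge\kappa\int_E\frac{\dd x}{\lambda+b(x)}.
\end{equation}
Every point has such a neighborhood $E$, so $r(\lambda)>0$. The spectral radii on $\mathcal M$ and $L^1$ agree, because $\T_\lambda$ maps $\mathcal M$ into $L^1$. The Krein--Rutman theorem in $L^1$ yields $\psi_\lambda$ and a nonzero $\phi_\lambda\ge0$ in $L^\infty$ with
\[
r(\lambda)\phi_\lambda(y)=\int_X\frac{J(x,y)\phi_\lambda(x)}{\lambda+b(x)}\dd x .
\]
The right-hand side is continuous by (i), so we may take $\phi_\lambda$ continuous, with equality for every $y$. If $\phi_\lambda(y)=0$, then $\phi_\lambda$ vanishes near $y$. By connectedness, $\phi_\lambda>0$.

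(iii) The map $\lambda\mapsto\T_\lambda$ is norm continuous on the admissible set, by \eqref{2.1} and dominated convergence. The spectral radius is continuous on compact operators, so $r$ is continuous. For $\lambda<\lambda'$,
\[
\big(r(\lambda)-r(\lambda')\big)\pr{\phi_\lambda}{\psi_{\lambda'}}=\pr{\phi_\lambda}{(\T_\lambda-\T_{\lambda'})\psi_{\lambda'}}>0 .
\]
Also $r(\lambda)\le D/\lambda$. Finally, suppose $1/b\notin L^1(U)$. Cover $U$ by finitely many sets $E$ as in (ii). On one of them $1/b$ is not integrable, and \eqref{2.2} gives $r(\lambda)\to\infty$ as $\lambda\searrow0$.
\end{proof}

A probability measure $\pi$ is an equilibrium of \eqref{1.1} if and only if
\begin{equation}\label{2.3}
(\lambda+b)\pi=\K\pi\quad\text{for some }\lambda\in\R .
\end{equation}
Integration of \eqref{2.3} shows that its mean fitness is then $a^*+\lambda$.

\begin{prop}\label{prop2.1}
If $r_0\ge1$, the only equilibrium is $\psi_{\lambda_*}/\|\psi_{\lambda_*}\|$. If $r_0<1$, the map $\sigma\mapsto\Pi[\sigma]$ is a bijection from the probability measures on $Z$ onto the equilibria.
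\end{prop}

\begin{proof}
Let $\pi$ satisfy \eqref{2.3}. By {\bf(P)}, $\supp\pi=X$ and $\K\pi>0$. Hence $\lambda\ge0$.

\textit{Case 1: $\lambda>0$.} Then $\pi=\T_\lambda\pi$, and pairing with $\phi_\lambda$ gives $r(\lambda)=1$. So $r_0>1$ and $\lambda=\lambda_*$.

\textit{Case 2: $\lambda=0$.} Then $|Z|=0$, and $\pi$ has density $\K\pi/b$ off $Z$. Hence $1/b\in L^1(U)$ and $\pi=\sigma+\T\pi$, where $\sigma=\pi|_Z$. Pairing with $\phi_0$ gives $(1-r_0)\pr{\phi_0}\pi=\pr{\phi_0}\sigma$. So either $r_0=1$ and $\pi=\T\pi$, or $r_0<1$, $\sigma\ne0$ and $\pi=\Pi[\sigma]$.

Conversely, the measures in the statement satisfy \eqref{2.3}. The map $\Pi$ is injective on probability measures, since $(\Id-\T)\Pi[\sigma]$ is a positive multiple of $\sigma$.

It remains to prove uniqueness for $r_0\ge1$. The difference $\nu$ of two equilibria is fixed by $\T_{\lambda_*}$, so $|\nu|\le\T_{\lambda_*}|\nu|$. Pairing with $\phi_{\lambda_*}$ shows that equality holds. Thus $\nu^+$ and $\nu^-$ are both fixed. If $\nu\ne0$, both are nonzero and have positive densities by {\bf(P)}. This contradicts their mutual singularity.
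\end{proof}

When $r_0<1$, Lemma \ref{lem2.1}(i) and the identity $(\Id-\T)^{-1}=\Id+(\Id-\T)^{-1}\T$ show that $\Pi$ is continuous for narrow convergence. In particular, the equilibria form a compact set.

\subsection{The growth rate and the space--time integral}

For $0\ne p_0\ge0$ in $\mathcal M$, Picard iteration gives a unique $v\in C([0,\infty);\mathcal M)$ with
\begin{equation}\label{2.4}
v(t)=e^{-tb}p_0+\int_0^te^{-(t-s)b}\,\K v(s)\dd s .
\end{equation}
We write the resulting series as an integral over lineages. For $k\ge0$, equip $\{0<s_1<\dots<s_k<1\}\times X^{k+1}$ with the measure
\[
\mathrm ds_1\cdots\mathrm ds_k\;p_0(\mathrm dx_0)\prod_{i=1}^kJ(x_i,x_{i-1})\dd x_i .
\]
Let $\mathsf Q$ be the resulting measure on the disjoint union of these spaces. On the $k$-th space, with $s_0=0$ and $s_{k+1}=1$, define
\[
N=k,\qquad B=\sum_{i=0}^k(s_{i+1}-s_i)\,b(x_i)\ge0,\qquad \xi=x_k .
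\]
Then $\mathsf Q(N=k)\le\|p_0\|D^k/k!$. Rescaling the mutation times by $t$, we obtain
\begin{equation}\label{2.5}
\pr\varphi{v(t)}=\int\varphi(\xi)\,t^Ne^{-tB}\dd\mathsf Q,\qquad M(t):=\|v(t)\|=\int t^Ne^{-tB}\dd\mathsf Q .
\end{equation}

Since $Be^{-tB}\le1/t$, we may differentiate under the integral, and $v\in C^1((0,\infty);\mathcal M)$. Testing \eqref{2.4} against $C_c(X)$ gives $v'=\K v-bv$. In particular, $bv(t)\in\mathcal M$ for $t>0$, and $M'\le DM$. As usual, the solution of \eqref{1.1} is obtained by normalization:
\begin{equation}\label{2.6}
p(t)=\frac{v(t)}{M(t)},\qquad \bar m(t)=a^*+\frac{M'(t)}{M(t)} .
\end{equation}

For $t>0$, the measure $v(t)$ has the same null sets as $\sum_k\K^kp_0/k!$, to which {\bf(P)} applies. Hence $\supp v(t)=X$ and $\K v(t)>0$. Termwise integration of the Picard series gives, for admissible $\lambda$,
\begin{equation}\label{2.7}
\int_0^\infty e^{-\lambda t}v(t)\dd t=\sum_{k\ge0}\T_\lambda^k\Big[\frac{p_0}{\lambda+b}\Big].
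\end{equation}
The right-hand side is finite if $r(\lambda)<1$ and $p_0/(\lambda+b)\in\mathcal M$. For $\lambda=0$, this is the estimate of \cite[Lemma 6.1]{WZ} in the present setting.

\begin{lem}\label{lem2.2}
We have $t^{-1}\log M(t)\to\lambda_*$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let $\lambda>\lambda_*$. Then $e^{-\lambda t}M(t)$ is integrable by \eqref{2.7}. Since $M(t)\le e^D\int_{t-1}^tM$, it follows that $M(t)=O(e^{\lambda t})$.

For $\eta>0$ and $t\ge1$, \eqref{2.4} gives $M(t)\ge e^{-\eta t}v(1)(\{b<\eta\})$, and the last factor is positive. This proves the lemma if $\lambda_*=0$. If $\lambda_*>0$, the function $\Phi=\phi_{\lambda_*}/(\lambda_*+b)$ is bounded and positive, and $\pr\Phi{v'}=\lambda_*\pr\Phi v$ by Lemma \ref{lem2.1}(ii). Hence $\|\Phi\|_\infty M(t)\ge e^{\lambda_*t}\pr\Phi{p_0}$.
\end{proof}

\section{Approach to equilibrium}\label{sec3}

\subsection{A ratio limit theorem}

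Lemma \ref{lem2.2} controls only the time average of the mean fitness. The next result upgrades it to a norm estimate at each large time, without a spectral gap. Kingman and Orey \cite{KO} used exponential concentration in a similar way to prove ratio limits for countable Markov chains. We obtain the concentration by dilating time in \eqref{2.5}, which allows $b$ to be unbounded.

\begin{prop}\label{prop3.1}
As $t\to\infty$, we have $\|v'(t)-\lambda_*v(t)\|=o(M(t))$.
\end{prop}

\begin{proof}
Let $\mathsf E_t$ denote expectation under the probability measure $t^Ne^{-tB}\mathsf Q/M(t)$, and put $F=N/t-B-\lambda_*$. Differentiation of \eqref{2.5} gives
\[
\|v'(t)-\lambda_*v(t)\|\le M(t)\,\mathsf E_t|F| .
\]
We have $\mathsf E_te^N\le\|p_0\|e^{eDt}/M(t)$. By Jensen's inequality and Lemma \ref{lem2.2},
\begin{equation}\label{3.1}
\mathsf E_tN\le eDt+o(t).
\end{equation}
Fix $0<\delta\le1/2$. Since $\log(1\pm\delta)\ge\pm\delta-\delta^2$, Lemma \ref{lem2.2} also gives
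\[
\mathsf E_te^{\pm\delta tF-\delta^2N}
\le e^{\mp\delta\lambda_*t}\,\mathsf E_t\big[(1\pm\delta)^Ne^{\mp\delta tB}\big]
=e^{\mp\delta\lambda_*t}\,\frac{M((1\pm\delta)t)}{M(t)}=e^{o(t)} .
\]
Adding the two bounds yields $\mathsf E_te^{\delta t|F|-\delta^2N}\le e^{o(t)}$. By Jensen's inequality again,
\[
\delta t\,\mathsf E_t|F|\le\delta^2\,\mathsf E_tN+o(t).
\]
With \eqref{3.1}, this shows $\limsup_{t\to\infty}\mathsf E_t|F|\le eD\delta$. Let $\delta\searrow0$.
\end{proof}

\subsection{Limit points---Proof of Theorem \ref{th1}}

\begin{proof}[Proof of Theorem \ref{th1}]
(i) Proposition \ref{prop3.1} gives $M'/M\to\lambda_*$. By \eqref{2.6}, $\bar m(t)\to a^*+\lambda_*$, and $\partial_tp=v'/M-(M'/M)p$ tends to zero in norm. The proposition can also be written as
\begin{equation}\label{3.2}
\|(\lambda_*+b)p(t)-\K p(t)\|\to0 .
\end{equation}
Thus $\pr b{p(t)}\le D+o(1)$, so every sequence $p(t_j)$ with $t_j\to\infty$ is tight. Testing \eqref{3.2} against $C_c(X)$ shows that each of its limit points satisfies \eqref{2.3}.

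(ii), (iii) The equilibria are given by Proposition \ref{prop2.1}. If $r_0\ge1$ or $Z=\{x_0\}$, there is only one equilibrium $\pi$, so $p(t)\wto\pi$ by (i). By Lemma \ref{lem2.1}(i), $\T_{\lambda_*}p(t)\to\T_{\lambda_*}\pi$ in norm. Dividing \eqref{3.2} by $\lambda_*+b$, we see that $p(t)\to\pi$ in total variation on $\{\lambda_*+b\ge\eta\}$, for every $\eta>0$. This proves (iii), and also (ii) when $r_0>1$.

If $r_0=1$, then $\pi(Z)=0$. Since $p(t)$ and $\pi$ both have mass one,
\[
\limsup_{t\to\infty}\|p(t)-\pi\|\le2\pi(\{b<\eta\}),
\]
and the right-hand side tends to zero with $\eta$.
\end{proof}

\section{Selection of the condensate}\label{sec4}

In this section $r_0<1$, so $\lambda_*=0$. Initial data are regular but need not have mass one; multiplying $p_0$ by a constant does not change $p(t)$. We write $\ep_A(t)$ for any nonnegative quantity with
\[
\lim_{A\to\infty}\limsup_{t\to\infty}\ep_A(t)=0 .
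\]

The function $h$ is integrable, because $\int_0^\infty h=\int_Ub^{-1}\dd x$. Also $e^{\eta t}h(t)\to\infty$ for every $\eta>0$. Hence all limit points of $\gamma_t$ are probability measures on $Z$. Using \eqref{2.1} on $U$ and on its complement, together with $h(t)\ge|U|e^{-t}$, we get
\begin{equation}\label{4.1}
\|e^{-tb}\K\nu\|\le C_0h(t)\|\nu\|,\qquad C_0=\|J\|_\infty+D/|U| .
\end{equation}
We put $C_1=\|(\Id-\T)^{-1}\|$.

\subsection{Early, intermediate and recent mutants}

\begin{lem}\label{lem4.1}
\begin{enumerate}
\item We have $\int_0^\infty M(t)\dd t<\infty$, and $w=f_0+\int_0^\infty\K v(s)\dd s$ is continuous and positive on $X$.
\item For every positive $g\in C(Z)$ there is a regular datum with $w=g$ on $Z$.
\item There is $c>0$ such that $M(t)\ge ch(t)$ for $t\ge1$.
\item There is $c_0>0$, independent of the datum, such that $\K v(t)\ge c_0M(t)$ on $U$ for all large $t$.
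\end{enumerate}
\end{lem}

\begin{proof}
(i) A regular datum satisfies $p_0/b\in\mathcal M$. Apply \eqref{2.7} with $\lambda=0$, and recall that $\K v(s)>0$.

(ii) Extend $g$ to a positive continuous function on $U$. For $0<\eta<1$, let $\chi=(1-b/\eta)_+$, and define an operator on $C(U)$ by
\[
\mathcal Gf=\K(\Id-\T)^{-1}[\chi f/b].
\]
Its norm is at most $C_1\|J\|_\infty\int_{\{b<\eta\}}b^{-1}\dd x$, which tends to zero with $\eta$. For small $\eta$, the equation $f+\mathcal Gf=g$ therefore has a positive solution. Take $p_0=f_0=\chi f$.

(iii) For $t\ge1$, \eqref{2.4} gives $v(t)\ge e^{-tb}\int_0^1\K v(s)\dd s$. The integral has a positive minimum on $U$.

(iv) The map $(\pi,x)\mapsto\K\pi(x)$ is jointly continuous on pairs of a probability measure and a point. It is positive when $\pi$ is an equilibrium. Let $2c_0$ be its minimum over all equilibria and all $x\in U$. The claim follows from Theorem \ref{th1}(i).
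\end{proof}

For $t>2A$, define
\[
R(t)=(\Id-\T)v(t)-h(t)\,w\gamma_t,\qquad Y_A(t)=\int_A^{t-A}e^{-(t-s)b}\,\K v(s)\dd s .
\]
Both are additive in the datum, and $0\le Y_A(t)\le v(t)$. By \eqref{4.1} and Lemma \ref{lem4.1}(iv), for large $A$,
\begin{equation}\label{4.2}
c_0\int_A^{t-A}h(t-s)M(s)\dd s\le\|Y_A(t)\|\le C_0\int_A^{t-A}h(t-s)M(s)\dd s .
\end{equation}
The next lemma shows that the error $R$ comes only from mutations at intermediate times.

\begin{lem}\label{lem4.2}
We have $\|R(t)-Y_A(t)\|\le\ep_A(t)M(t)$. In particular, the negative part of $R(t)$ has mass $o(M(t))$.
\end{lem}

\begin{proof}
Split the integral in \eqref{2.4} at $s=A$ and $s=t-A$.

\textit{Step 1: Recent mutants.} Their contribution is $\int_0^Ae^{-sb}\K v(t-s)\dd s$, whereas $\T v(t)=\int_0^\infty e^{-sb}\K v(t)\dd s$. By \eqref{4.1}, the difference has norm at most
\[
C_0\int_0^Ah(s)\|v(t-s)-v(t)\|\dd s+C_0M(t)\int_A^\infty h(s)\dd s .
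\]
Proposition \ref{prop3.1} gives $\|v'\|=o(M)$. Hence $M(t-s)/M(t)\to1$ and $\|v(t-s)-v(t)\|=o(M(t))$, uniformly for $0\le s\le A$. The last display is therefore $\ep_A(t)M(t)$.

\textit{Step 2: The initial datum and early mutants.} We compare
\[
e^{-tb}p_0+\int_0^Ae^{-(t-s)b}\,\K v(s)\dd s\qquad\text{with}\qquad h(t)\,w\gamma_t=\mathbf 1_Uwe^{-tb}.
\]
Take $\eta\in(0,1)$ so small that $\nu_0$ vanishes on $\{b\le\eta\}$. On $\{b>\eta\}$ both measures have mass $O(e^{-\eta t})=o(h(t))$. On $\{b\le\eta\}$ their densities differ by at most
\[
e^{-tb}\,\|J\|_\infty\Big[(e^{\eta A}-1)\int_0^AM(s)\dd s+\int_A^\infty M(s)\dd s\Big].
\]
Integrate, divide by $h(t)$, and let $t\to\infty$, then $\eta\searrow0$, then $A\to\infty$. Because the space--time integral $\int_0^\infty M$ is finite, the difference has norm $\ep_A(t)h(t)$. By Lemma \ref{lem4.1}(iii), this is $\ep_A(t)M(t)$.
\end{proof}

\subsection{The asymptotic formula---Proof of Theorem \ref{th2}(i)}

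The truncated exponential weight in Step 1 below is adapted from the work of Rudin \cite{Rud} and of Foss and Korshunov \cite{FK} on convolution tails.

\begin{prop}\label{prop4.1}
For each regular datum, $\liminf_{t\to\infty}\|R(t)\|/M(t)=0$. Moreover, $\|R(t)\|/M(t)\to0$ if and only if \eqref{S} holds.
\end{prop}

\begin{proof}
By the definition of $R$,
\begin{equation}\label{4.3}
M(t)\le C_1\big(h(t)\max_Uw+\|R(t)\|\big).
\end{equation}

\textit{Step 1: The lower limit.} Suppose that $\|R(t)\|\ge2\delta M(t)$ for some $\delta>0$ and all large $t$. We use Lemma \ref{lem4.2}, \eqref{4.2} and Lemma \ref{lem4.1}(iii). They give a constant $C$ and, for each large $A$, a time $t_A>2A$ such that
\begin{equation}\label{4.4}
\delta M(t)\le C\int_A^{t-A}M(t-s)M(s)\dd s\qquad\text{for }t\ge t_A .
\end{equation}
Put $\eta=\int_A^\infty M$. For every $\theta>0$ we have $\int_A^\infty e^{\theta t}M(t)\dd t=\infty$. Hence there is $L>0$ for which $\zeta(t)=e^{\min\{\theta t,L\}}$ satisfies $\int_A^\infty\zeta M=2\eta$. Note that $\zeta(t)\le\zeta(s)\zeta(t-s)$. Multiplying \eqref{4.4} by $\zeta$ and integrating, we find
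\[
\delta\big(2\eta-e^{\theta t_A}\eta\big)\le\delta\int_{t_A}^\infty\zeta M\le C(2\eta)^2 .
\]
Letting $\theta\searrow0$ gives $\delta\le4C\int_A^\infty M$. This is false for large $A$.

\textit{Step 2: Sufficiency of \eqref{S}.} Let $H(t)=\max_{[0,t]}M/h$. By Lemma \ref{lem4.2}, \eqref{4.2} and \eqref{S},
\begin{equation}\label{4.5}
\|R(t)\|\le\ep_A(t)H(t)h(t).
\end{equation}
With $A$ large, \eqref{4.3} yields $M(t)/h(t)\le C_1\max_Uw+H(t)/2$ for all large $t$. Hence $H$ is bounded. Now \eqref{4.5} gives $\|R(t)\|=o(h(t))=o(M(t))$.

\textit{Step 3: Necessity of \eqref{S}.} If $\|R\|=o(M)$, then $M=O(h)$ by \eqref{4.3}. So $\|Y_A(t)\|\le\ep_A(t)h(t)$ by Lemma \ref{lem4.2}. The lower bound in \eqref{4.2} and $M\ge ch$ give \eqref{S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}\textup{(i)}]
Let $t_j\to\infty$ with $\|R(t_j)\|=o(M(t_j))$. By \eqref{4.3}, $M(t_j)=O(h(t_j))$, and therefore
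\begin{equation}\label{4.6}
\Big\|\frac{v(t_j)}{h(t_j)}-(\Id-\T)^{-1}[w\gamma_{t_j}]\Big\|\to0 .
\end{equation}
The second measure has mass at least $\min_Uw>0$. Normalizing gives $\|p(t_j)-\Pi[w\gamma_{t_j}]\|\to0$. By Proposition \ref{prop4.1}, such a sequence always exists, and under \eqref{S} every sequence $t_j\to\infty$ qualifies.
\end{proof}

\subsection{Dependence on the initial datum---Proof of Theorem \ref{th2}(ii), (iii)}

\begin{proof}[Proof of Theorem \ref{th2}\textup{(ii)}]
Assume (b). Then $p(t)\wto\Pi[w\gamma]$ by \eqref{1.3}, and Lemma \ref{lem4.1}(ii) identifies the set of limits. This set has more than one element because $\gamma$ is not a Dirac mass. So (a) holds.

For the converse, assume first only that every solution converges. Fix a solution $v^1$ whose weight satisfies $w^1=1$ on $Z$, and mark its associated quantities by a superscript $1$. By Theorem \ref{th1}, $p^1(t)\wto\Pi[\gamma]$ for some probability measure $\gamma$ on $Z$.

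\textit{Step 1: Identification of the limits.} Let $v$ be any other solution. Proposition \ref{prop4.1} and \eqref{4.3}, applied to $v+v^1$, give $t_j\to\infty$ along which
\[
M+M^1=O(h),\qquad \|R+R^1\|=o(h).
\]
Along this sequence the negative parts of $R$ and $R^1$ are $o(h)$, by Lemma \ref{lem4.2}. Hence $\|R\|+\|R^1\|=o(h)$, and \eqref{4.6} holds for both $v$ and $v^1$. For $v^1$ it shows that $\gamma$ is the only limit point of $\gamma_{t_j}$. For $v$ it then shows that
\begin{equation}\label{4.7}
p(t)\wto\Pi[w\gamma],\qquad M(t_j)/M^1(t_j)\to\ell\in(0,\infty).
\end{equation}
By Lemma \ref{lem4.1}(ii), the limits are all equal if and only if $\gamma$ is a Dirac mass. From now on assume (a), so that $\gamma$ is not a Dirac mass.

\textit{Step 2: Limit points of the error.} Consider
\[
\frac{R^1(t)}{M^1(t)}=(\Id-\T)p^1(t)-\frac{h(t)}{M^1(t)}\,w^1\gamma_t .
\]
The first term converges to $\gamma/\|(\Id-\T)^{-1}\gamma\|\le\gamma$. The term subtracted from it is nonnegative, bounded in norm, and supported in $U$. So every sequence of times tending to infinity has a subsequence $s_j$ along which $R^1/M^1\wto\nu$, for some $\nu\le\gamma$. By Lemma \ref{lem4.2}, $\nu\ge0$ and $\|R^1(s_j)\|/M^1(s_j)\to\nu(X)$. We shall prove that $\nu=0$.

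\textit{Step 3: A bound on $\nu$.} Let $v$ be a solution whose weight $w$ is not constant on $\supp\gamma$. Then $p$ and $p^1$ have different limits. The normalized solution
\[
\frac{M}{M+M^1}\,p+\frac{M^1}{M+M^1}\,p^1
\]
also converges, so its coefficients converge. By \eqref{4.7}, $M(t)/M^1(t)\to\ell\in(0,\infty)$.

Put $c_1=c_0/(2\|J\|_\infty)$, which does not depend on $v$. Lemma \ref{lem4.1}(iv) and \eqref{2.1} give $\K v(s)\ge c_1\ell\,\K v^1(s)$ on $U$ for large $s$. Thus $Y_A\ge c_1\ell\,Y_A^1$ on $U$ for large $A$. For continuous $\varphi\ge0$ supported in $U$, Lemma \ref{lem4.2} yields
\[
\pr\varphi{(\Id-\T)v(t)}\ge\pr\varphi{R(t)}\ge c_1\ell\,\pr\varphi{R^1(t)}-\ep_A(t)M(t).
\]
Divide by $M(t)$, take $t=s_j\to\infty$, and then let $A\to\infty$. We obtain
\[
c_1\nu\le(\Id-\T)\Pi[w\gamma]\le\frac{w\gamma}{\pr w\gamma}.
\]
Integrating $1/w$ gives
\begin{equation}\label{4.8}
c_1\pr{1/w}\nu\,\pr w\gamma\le1 .
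\end{equation}

\textit{Step 4: Conclusion.} Suppose $\nu\ne0$. Choose $x_1\in\supp\nu\subset\supp\gamma$ and $x_2\in\supp\gamma\setminus\{x_1\}$. Fix disjoint closed neighborhoods $O_1,O_2$ of these points in $Z$. For any $L>1$, Lemma \ref{lem4.1}(ii) provides a solution with $w=1$ on $O_1$ and $w=L$ on $O_2$. Then \eqref{4.8} gives $c_1L\,\nu(O_1)\gamma(O_2)\le1$, which fails for large $L$.

Hence $\|R^1\|=o(M^1)$, and \eqref{S} holds by Proposition \ref{prop4.1}. Finally, \eqref{1.3} for $p^1$ shows that $\gamma_t\wto\gamma$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}\textup{(iii)}]
The second assertion was proved in Step 1 above. For the first, let $\varphi\ge0$ be continuous and supported in $U$, with $\varphi(x_0)=0$. Then $\pr\varphi{\gamma_t}\to0$. By \eqref{2.1}, \eqref{4.2} and $\|Y_A\|\le M$, for large $A$,
\[
\pr\varphi{Y_A(t)}\le\|J\|_\infty\sup_{s\ge A}\pr\varphi{\gamma_s}\int_A^{t-A}h(t-s)M(s)\dd s
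\le\frac{\|J\|_\infty}{c_0}\,M(t)\sup_{s\ge A}\pr\varphi{\gamma_s}.
\]
Also $h(t)\pr{\varphi w}{\gamma_t}=o(M(t))$. Lemma \ref{lem4.2} now gives $\pr\varphi{(\Id-\T)p(t)}\to0$. So every limit point $\Pi[\sigma]$ of $p(t)$ satisfies $\pr\varphi\sigma=0$ for all such $\varphi$. This forces $\sigma=\delta_{x_0}$.
\end{proof}

\section{Regularity of the fitness and counterexamples}\label{sec5}

\begin{lem}\label{lem5.1}
Let $1/b\in L^1(U)$. Each of the following conditions implies \eqref{S}:
\begin{enumerate}
\item $h(t/2)=O(h(t))$ as $t\to\infty$;
\item $a$ is H\"older continuous near some point of $Z\cap\Omega$, and $b^{-q}\in L^1(U)$ for some $q>1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The integral in \eqref{S} is at most $2h(t/2)\int_A^\infty h$.

(ii) The hypotheses give $t^{-L}\le h(t)\le Ct^{-q}$ for some $L,C$ and all large $t$. Since $h$ is log-convex,
\[
h(t-s)\le h(t)\big(h(0)/h(t)\big)^{s/t}\le C'h(t)\qquad\text{for }0\le s\le t/\log t .
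\]
Log-convexity also shows that $s\mapsto h(s)h(t-s)$ is nonincreasing on $[0,t/2]$. Hence the integral in \eqref{S} is at most
\[
2C'h(t)\Big[\int_A^\infty h+t\,h(t/\log t)\Big].
\]
The last term in the bracket tends to zero because $q>1$.
\end{proof}

\subsection{The condensation wave---Proof of Corollary \ref{cor1}}

\begin{prop}\label{prop5.1}
Suppose that $r_0<1$, that $\gamma_t\wto\gamma$, and that $h(zt)/h(t)\to z^{-\alpha}$ for every $z>0$. Then each solution with a regular datum converges to $\pi=\Pi[w\gamma]$ and satisfies \eqref{1.4}.
\end{prop}

\begin{proof}
Condition \eqref{S} holds by Lemma \ref{lem5.1}(i). By \eqref{4.6}, $p(t)\wto\pi$, and $M/h$ tends to a positive constant.

\textit{Step 1: The mean fitness.} Formula \eqref{2.5} extends $M$ holomorphically to $\operatorname{Re}z>0$. Choose $\theta>1$ with $\theta r_0<1$. Let $M_\theta$ be the mass of the linear solution with kernel $\theta J$ and the same $b$ and $p_0$. Then
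\[
|M(z)|\le M_\theta(\operatorname{Re}z)\qquad\text{whenever }|z|\le\theta\operatorname{Re}z .
\]
Moreover $M_\theta=O(h)$, by \eqref{4.6} for the kernel $\theta J$. So for large $t$ the functions $z\mapsto M(tz)/M(t)$ are uniformly bounded on a small disc around $1$. They converge to $z^{-\alpha}$ for real $z$. By Vitali's theorem their derivatives at $1$ converge, that is, $tM'(t)/M(t)\to-\alpha$. With \eqref{2.6}, this is the first limit in \eqref{1.4}.

\textit{Step 2: The wave.} By Proposition \ref{prop4.1},
\[
\Big\|p(t)-\T p(t)-\frac{h(t)}{M(t)}\,w\gamma_t\Big\|\to0 .
\]
The mass of $p(t)-\T p(t)$ tends to $\pi(Z)$, since $(\Id-\T)\pi=\pi|_Z$. The mass of $\T p(t)$ on $\{b\le y/t\}$ is at most $\|J\|_\infty\int_{\{b\le y/t\}}b^{-1}\dd x$, which tends to zero. Under the probability measure $w\gamma_t/\pr w{\gamma_t}$, the variable $tb$ has Laplace transform
\[
\frac{h((1+z)t)\,\pr w{\gamma_{(1+z)t}}}{h(t)\,\pr w{\gamma_t}}\to(1+z)^{-\alpha},\qquad z\ge0 .
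\]
So its law converges to the Gamma law with shape $\alpha$. This gives the second limit in \eqref{1.4}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
If $r_0\ge1$, apply Theorem \ref{th1}(ii). Let $r_0<1$, so that $|Z|=0$.

We use the following consequence of resolution of singularities; see \cite{Ati} and \cite[Chapter 7]{AGV}. Let $b\ge0$ be analytic near its zero set $Z$, and let $Z$ be compact with empty interior. Then $Z$ has a neighborhood $O$ such that, for every $\varphi\in C_c^\infty(O)$, there is an asymptotic expansion
\[
\int\varphi\,e^{-tb}\dd x\sim\sum_\alpha\sum_{j=0}^{n-1}c_{\alpha,j}(\varphi)\,t^{-\alpha}(\log t)^j\qquad(t\to\infty).
\]
Here $\alpha$ runs through finitely many increasing arithmetic progressions of positive rationals, independent of $\varphi$.

If $\varphi=1$ near $Z$, the integral equals $h(t)$ up to an exponentially small error. Since $h(t)\ge ct^{-n/2}$ for large $t$, this expansion has a leading nonzero term. Thus $h(t)\sim c't^{-\alpha}(\log t)^j$ with $c'>0$. We have $\alpha>1$ because $h$ is integrable.

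For general $\varphi$ the integral is $O(h(t))$, so its expansion contains no larger term. Hence $\pr\varphi{\gamma_t}$ converges. It follows that $\gamma_t$ converges, and Proposition \ref{prop5.1} applies.
\end{proof}

\subsection{Solutions that do not converge}

From now on, $G$ denotes a bounded, uniformly continuous probability density on $\R^n$ with $G(0)>0$.

\begin{example}\label{ex1}
Let $n\ge3$, $\Omega=\R^n$ and $J(x,y)=\mu G(x-y)$. There is $m\in C^\infty(\R^n)$, satisfying {\bf(M)} and having exactly two peaks, such that for all small $\mu>0$ no solution with a regular datum converges.
\end{example}

\begin{proof}
For small $z>0$, put
\[
\ell_+(z)=1,\qquad \ell_-(z)=2+\sin\log\log(1/z),\qquad \Psi_\pm(z)=\ell_\pm(z)z^{-1/2}.
\]
Choose $\beta\in C^\infty(\R)$, positive outside $\{\pm1\}$ and tending to infinity at $\pm\infty$, such that
\[
\beta(\pm1+z)=e^{-\Psi_\pm(|z|)}\qquad\text{for small }z\ne0 .
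\]
This is possible because each derivative of $\Psi_\pm$ grows at most polynomially in $1/z$. Write $x=(x',x_n)$ and set $m(x)=-|x'|^2-\beta(x_n)$. Then $b=-m$ and $Z=\{(0,\pm1)\}$.

We have $z\Psi_\pm'(z)/\Psi_\pm(z)\to-1/2$ as $z\searrow0$. So for large $t$ the equation $\Psi_\pm(z)=\log t$ has a unique small root $z_\pm(t)$. This root is continuous in $t$ and tends to zero. Fix $\eta\in(0,1)$. Then $t\beta(\pm1+z)\to0$ uniformly for $|z|\le(1-\eta)z_\pm(t)$. For small $z$ with $|z|\ge(1+\eta)z_\pm(t)$, the same quantity exceeds a positive power of $t$. Hence the peak $(0,\pm1)$ contributes
\[
(2+o(1))\Big(\frac\pi t\Big)^{(n-1)/2}z_\pm(t),\qquad z_\pm(t)=\frac{\ell_\pm(z_\pm(t))^2}{(\log t)^2},
\]
to $h(t)$. The remaining contribution is exponentially small.

Thus $h(t)$ is comparable to $t^{-(n-1)/2}(\log t)^{-2}$, which is integrable at infinity for $n\ge3$. So $1/b\in L^1(U)$, and \eqref{S} holds by Lemma \ref{lem5.1}(i). The number $r_0$ is finite and proportional to $\mu$, so $r_0<1$ for small $\mu$. The ratio of the masses of $\gamma_t$ near $(0,-1)$ and near $(0,1)$ has lower limit $1$ and upper limit $9$. By \eqref{1.3} and the positivity of $w$, the solution has more than one limit point.
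\end{proof}

The restriction $n\ge3$ is sharp. If $n\le2$ and $m\in C^2(\R^n)$, then $b(x)\le C|x-x_0|^2$ near a peak $x_0$. Hence $r_0=\infty$, and every solution converges by Theorem \ref{th1}(ii).

\begin{example}\label{ex2}
Let $\Omega=(-1,1)$ and $J\equiv\rho$. There is an even continuous $m$ with $\gamma_t\wto\frac12(\delta_{-1}+\delta_1)$ such that, for all small $\rho>0$, some solution with a regular datum does not converge.
\end{example}

\begin{proof}
Let $l_1=1$ and $l_{j+1}=l_je^{-1/l_j}$. Define $\beta\in C([0,1])$ by $\beta(0)=0$, by $\beta=2^{-j}$ on $[2l_{j+1},l_j]$, and by linear interpolation elsewhere. Set $m(x)=-\beta(1-|x|)$. Then $Z=\{\pm1\}$, and $\gamma_t$ has the stated limit by symmetry. Since $\sum2^jl_j<\infty$, we have $1/b\in L^1$. So $r_0<1$ for small $\rho$.

Put $t_j=1/l_j$. For large $j$ and all $s\ge0$,
\[
h(s)\ge l_je^{-2^{-j}s},\qquad
h(t_j)\le4l_{j+1}+4l_je^{-2^{-j}t_j}+2e^{-2^{1-j}t_j}\le10\,l_je^{-2^{-j}t_j}.
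\]
Therefore $\int_A^{t_j-A}h(s)h(t_j-s)\dd s\ge\frac1{10}(1-2Al_j)h(t_j)$, and \eqref{S} fails.

If every solution converged, Theorem \ref{th2}(ii) and (iii) would give a common limit with a single atom. By Theorem \ref{th2}(i), however, any limit charges both peaks.
\end{proof}

\section{Applications}\label{sec6}

\subsection{Stabilizing selection on several traits}

Take $\Omega=\R^n$, $m(x)=-|x|^2$ and $J(x,y)=\mu G(x-y)$. For $n=1$ this is the model of \cite{Kim}. For Gaussian $G$ it is a continuous-time version of the model of \cite{WP}. Here $b=|x|^2$ and $a^*=-\mu$. If $n\le2$, then $r_0=\infty$. If $n\ge3$, then $r_0=\mu/\mu_c$ for some $\mu_c\in(0,\infty)$.

\begin{coro}
Let $n\ge3$. Every solution converges to the unique equilibrium $\pi$. If $\mu\ge\mu_c$, the convergence is in total variation. If $\mu<\mu_c$, then $\pi$ has an atom at the origin, and for regular data \eqref{1.4} holds with $\alpha=n/2$. In particular,
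\[
\bar m(t)=-\mu-\frac{n+o(1)}{2t}.
\]
\end{coro}

\begin{proof}
Apply Theorem \ref{th1} and Proposition \ref{prop5.1}, noting that $t^{n/2}h(t)$ has a positive limit.
\end{proof}

\subsection{A logistic equation with nonlocal competition}

Let $\Omega$ be bounded, and let $k\in C(X)$ be positive. The model of \cite{BCL} with trait-independent competition has the form
\begin{equation}\label{6.1}
\partial_tu=\int_\Omega J(x,y)u(t,y)\dd y+\Big(a(x)-\int_\Omega k(y)u(t,y)\dd y\Big)u,\qquad u(0)=u_0 .
\end{equation}
We take $u_0\in C(X)$ nonnegative and nonzero. Let $v$ and $p$ be given by \eqref{2.4} and \eqref{2.6} with $p_0=u_0$, and put $\Lambda=\max\{a^*+\lambda_*,0\}$.

\begin{coro}
We have $\|u(t)-\Lambda\,p(t)/\pr k{p(t)}\|\to0$. Suppose in addition that $r_0<1$, that $a^*>0$, and that $a\in C^2(\Omega)$ attains its maximum over $X$ only at nondegenerate interior points $x_1,\dots,x_L$. Then
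\[
u(t)\wto\frac{a^*\,\Pi[\sigma]}{\pr k{\Pi[\sigma]}},\qquad
\sigma=\sum_{i=1}^L\frac{w(x_i)}{\sqrt{\det(-\nabla^2a(x_i))}}\,\delta_{x_i},
\]
where $w=u_0+\K(\Id-\T)^{-1}[u_0/b]$. As $u_0$ varies, the condensate is divided among the peaks in all possible positive proportions.
\end{coro}

\begin{proof}
The solution $u(t)$ is a positive multiple of $v(t)$. The function $q=\pr ku$ satisfies
\[
q'=\Big(a^*+\frac{\pr k{v'}}{\pr kv}-q\Big)q .
\]
By Proposition \ref{prop3.1}, the quotient tends to $\lambda_*$. Comparison with scalar logistic equations gives $q(t)\to\Lambda$. This proves the first claim, since $u=qp/\pr kp$.

Under the additional hypotheses, Laplace's method shows that $t^{n/2}h(t)$ has a positive limit. It also shows that $\gamma_t$ converges to a multiple of $\sum_i\det(-\nabla^2a(x_i))^{-1/2}\delta_{x_i}$. The remaining claims follow from Proposition \ref{prop5.1} and Lemma \ref{lem4.1}(ii), whose proof produces continuous data.
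\end{proof}

This establishes the dependence on the initial datum suggested by the simulations in \cite{BCL}. For a constant kernel $J\equiv\rho$, all quantities are explicit:
\[
r_0=\rho\int_\Omega\frac{\dd x}{b(x)},\qquad
w(x)=u_0(x)+\frac{\rho}{1-r_0}\int_\Omega\frac{u_0(y)}{b(y)}\dd y .
\]

\end{document}
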